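\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\lie[1]{\mathfrak{#1}}
\newcommand*\dd{\mathrm{d}}
\newcommand*\ind{\mathbf{1}}
\newcommand*\Bes{\mathcal{J}}
\newcommand*\Av{\mathcal{B}}
\newcommand*\bx{\mathbf{x}}
\newcommand*\by{\mathbf{y}}
\newcommand*\condB{\textup{(B$_a$)}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Multipliers on solvable extensions via the wave equation]
{A short proof of the sharp multiplier theorem for solvable extensions
of M\'etivier and related groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
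Let $\Delta=-\partial_u^2+e^{2u}\Delta_N$ be the natural sub-Laplacian on the
extension $G=N\rtimes\RR$ of a stratified group $N$ by its dilations. For direct
products $N$ of M\'etivier and abelian groups, Martini and Plewa obtained a
Mihlin--H\"ormander theorem for $\Delta$ with the sharp threshold
$(\dim N+1)/2$, by developing harmonic analysis on certain noncommutative
hypergroups. We give a short proof of their theorem, including all the endpoint
bounds. The hypergroups are replaced by an elementary formula, which expresses
the wave propagator of $\Delta$ through the Bessel function $J_0$ of
$\sqrt{\Delta_N}$. The same argument lifts a Mihlin--H\"ormander theorem on an
arbitrary stratified group $N$ to $G$, at the cost of half a derivative.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a stratified Lie group, with Lie algebra
$\lie{n}=\lie{n}_1\oplus\dots\oplus\lie{n}_\kappa$, dilations $(\delta_r)_{r>0}$,
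topological dimension $d$ and homogeneous dimension $Q=\sum_j j\dim\lie{n}_j$.
Any basis $\{X_j\}$ of $\lie{n}_1$, regarded as a system of left-invariant
vector fields, determines a sub-Laplacian $\Delta_N=-\sum_jX_j^2$. The solvable
extension $G=N\rtimes\RR$ is the manifold $N\times\RR$ with the product
\[
(z,u)\cdot(\tilde z,\tilde u)=(z\cdot\delta_{e^u}\tilde z,u+\tilde u).
\]
It has exponential volume growth and is not unimodular. The spaces $L^p(G)$ will
always refer to the right Haar measure $\dd z\,\dd u$. The vector fields
$\partial_u$ and $e^uX_j$ are left-invariant on $G$, and the associated
sub-Laplacian
\[
\Delta=-\partial_u^2+e^{2u}\Delta_N
\]
is nonnegative and essentially self-adjoint on $C_c^\infty(G)\subseteq L^2(G)$.

This paper is about the amount of smoothness of a function $F$ that guarantees
the $L^p$-boundedness of $F(\Delta)$. Low and high frequencies behave
differently, so they are measured separately. We fix $\chi\in C_c^\infty(\RR)$
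with $\ind_{[1/2,2]}\le\chi\le\ind_{[1/4,4]}$ and put
\[
\|F\|_{0,s}=\sup_{0<t\le1}\|F(t\cdot)\chi\|_{L^2_s(\RR)},\qquad
\|F\|_{\infty,s}=\sup_{t\ge1}\|F(t\cdot)\chi\|_{L^2_s(\RR)},
\]
where $L^2_s$ is the Sobolev space of order $s$.

Hebisch and Steger \cite{HeSt}, for abelian $N$, and Martini, Ottazzi and
Vallarino \cite{MOV}, in general, showed that more than $3/2$ derivatives at low
frequencies and more than $\max\{3,Q+1\}/2$ at high frequencies are enough. On
the other hand, at least $(d+1)/2$ derivatives are needed at high frequencies
\cite{MMNG}. Martini and Plewa closed this gap for a class of $2$-step groups,
on which the sharp theorem for $\Delta_N$ goes back to Hebisch \cite{He93} and,
in the case of the Heisenberg groups, to M\"uller and Stein \cite{MuSt}. A
$2$-step group is called a \emph{M\'etivier group} if the form $\mu[\cdot,\cdot]$
on $\lie{n}_1$ is nondegenerate for each nonzero $\mu\in\lie{n}_2^*$.

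\begin{thm}[{\cite[Theorem 1.2]{MP}}]\label{thm:main}
Let $N$ be a $2$-step group which is a finite direct product of M\'etivier and
abelian groups. Let $F:[0,\infty)\to\CC$ be a bounded Borel function such that
$\|F\|_{0,s_0}+\|F\|_{\infty,s_\infty}<\infty$ for some $s_0>3/2$ and
$s_\infty>(d+1)/2$. Then $F(\Delta)$ is of weak type $(1,1)$, is bounded on
$L^p(G)$ for $1<p<\infty$, and maps $H^1(G)$ to $L^1(G)$ and $L^\infty(G)$ to
$BMO(G)$ boundedly.
\end{thm}

Here $H^1(G)$ and its dual $BMO(G)$ are the spaces of \cite[Section 3]{MOV}. As
in \cite{MP}, the basis $\{X_j\}$ need not respect the product structure of $N$.

The proof in \cite{MP} compares weighted $L^2$ norms of kernels on $G$ with
those on a model ``$\RR^\nu\rtimes\RR$'', where $\nu$ is slightly larger than
$d$. As $\nu$ is not an integer, the model is a hypergroup, and a large part of
\cite{MP} is spent on its Laplacian: self-adjointness and boundary conditions,
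heat kernel, Plancherel measure, radiality of kernels and finite propagation
speed. Our purpose is to prove Theorem \ref{thm:main} without any model space.

In our proof the passage from $N$ to $G$ takes place in $L^1$, and does not
depend on how the estimates on $N$ were obtained. With little extra work it
therefore gives the following result.

\begin{thm}\label{thm:lift}
Let $N$ be any stratified group, and let $\varsigma\ge1$. Assume that
\begin{equation}\label{eq:hyp}
\|F(\Delta_N)\|_{L^p(N)\to L^p(N)}\lesssim_{p,s}\|F\|_{L^2_s(\RR)}
\end{equation}
for all $p\in(1,2]$, all $s>\varsigma$ and all smooth $F$ supported in
$[1/2,2]$. Then the conclusion of Theorem \ref{thm:main} holds for $s_0>3/2$ and
$s_\infty>\varsigma+1/2$.
\end{thm}

\subsection*{Proof strategy}

As in \cite{HeSt,MOV,MP}, Calder\'on--Zygmund theory reduces the problem to
weighted $L^1$ bounds for the kernels of $F(\sqrt\Delta/R)$, where $F$ is even
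and compactly supported. In the manner of \cite{CGT}, we write these operators as
\begin{equation}\label{eq:Sg}
S_g=\int_0^\infty g(t)\,\frac{\sin(t\sqrt\Delta)}{\sqrt\Delta}\,\dd t .
\end{equation}
If $\Delta_N$ is treated as a scalar, then the wave equation for $\Delta$ has a
single space variable, and it can be solved explicitly. It follows that, for
fixed $u$, the kernel $K_{S_g}(\cdot,u)$ is the convolution kernel on $N$ of
\[
\frac12\int_{|u|}^\infty g(t)\,
J_0\Bigl(\sqrt{2e^u(\cosh t-\cosh u)\Delta_N}\Bigr)\,\dd t .
\]
We now cut $g$ into pieces which are dyadic in the variable $\cosh t-1$. For each
piece and each $u$, the last operator is a dilate of one of the form
\begin{equation}\label{eq:average}
\int_0^2h(x)\,J_0\bigl(\sqrt{x\Delta_N}\bigr)\,\dd x .
\end{equation}
All the exponentially large factors end up in the dilation, which has no effect
on $L^1(N)$ norms. So the only thing we need to know about $N$ is that the kernel
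of \eqref{eq:average} has $L^1$ norm $\lesssim\|h\|_{L^2_a}$ when $a>d/2-1$.
Summation of the pieces leads to the integral
\[
\int_0^\infty\tau^2\,(1+\min\{\tau,R\})^{2a}\,(1+\tau)^{-2s}\,\dd\tau,
\]
from which both thresholds are read off: $s>3/2$ for $R\le1$, and $s>a+3/2$ for
arbitrary $R$.

Several of the ingredients are known. The wave kernel of
$-\partial_u^2+\lambda e^{2u}$ can be found in \cite{ABO}; after a change of
variables it is the classical Riemann function of the telegraph equation. That
the slices of kernels on $G$ belong to the calculus of $\Delta_N$ was exploited,
through the heat semigroup, in \cite{Mus,G,MOV,MP}. Multiplier estimates for
elliptic Laplacians on $ax+b$ groups and Damek--Ricci spaces were derived from
pointwise bounds for wave kernels in \cite{MuTh,MuVa}. Our estimate on $N$ uses
the weights and the method of \cite{He93,HeZi,Ma12}. What we add is the reduction
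to the averages \eqref{eq:average} and the resulting lifting argument.

Apart from basic properties of sub-Laplacians, the proof of Theorem
\ref{thm:main} quotes two results: the singular integral theorem on $G$ and the
$L^1$ gradient bound for the heat kernel. Both hold for every stratified $N$, and
the proof in \cite{MP} relies on both as well. It uses no result of \cite{MP},
and no multiplier theorem on $N$ or on $G$.

\subsection*{Structure of the paper}

Section \ref{s:groups} states the quoted results and proves the estimate for
\eqref{eq:average}. In Section \ref{s:wave} we solve the wave equation and lift
that estimate to $G$. Theorems \ref{thm:main} and \ref{thm:lift} are deduced in
Section \ref{s:multipliers}.

\subsection*{Some remarks and open questions}

By \cite{Ch,MaMe}, the hypothesis of Theorem \ref{thm:lift} always holds with
$\varsigma=\max\{1,Q/2\}$, and one recovers the theorem of \cite{HeSt,MOV}. In
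the same way, the result for $h$-capacious groups stated in
\cite[Theorem 1.3]{MP} follows from \cite[Corollary 6.1]{Ma12}.

Martini and Plewa ask whether the threshold $(d+1)/2$ can also be reached on the
extensions of the groups studied in \cite{Ma15,MM14}, to which their method does
not directly apply. Theorem \ref{thm:lift} shows that it can. For example,
$\varsigma=d/2$ is admissible for all $2$-step groups with $d\le7$ or
$\dim\lie{n}_2\le2$ \cite[Proposition 3]{MM14}. According to a recent preprint of
Yang \cite{Y}, there are also $2$-step groups where $d/2$ is not admissible,
which is a reason for leaving $\varsigma$ free.

Another question in \cite{MP} concerns sharp fixed-time $L^p$ estimates for the
wave equation on $G$. Lemma \ref{lm:wave} may be of use there, but we do not
settle that problem.

\subsection*{Notation}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\simeq B$ if also
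$B\lesssim A$. Constants may depend on the group, the sub-Laplacian and the
exponents, but not on functions or on scale parameters such as $R$, $\rho$, $k$.
The Euclidean Fourier transform is
$\hat f(\xi)=\int f(y)e^{-iy\cdot\xi}\,\dd y$. Throughout, $\psi\ge0$ is a smooth
function supported in $[1/2,2]$ with $\sum_{k\in\ZZ}\psi(2^{-k}x)=1$ for $x>0$.

\section{Stratified groups and their extensions}\label{s:groups}

\subsection{Kernels and singular integrals}\label{ss:prelim}

For now $N$ is an arbitrary stratified group. If $T$ is a left-invariant operator
on $N$ or $G$, then $K_T$ denotes its convolution kernel, so that $Tf=f*K_T$. By
homogeneity,
\begin{equation}\label{eq:dil}
K_{F(r^2\Delta_N)}(z)=r^{-Q}K_{F(\Delta_N)}(\delta_{1/r}z),\qquad r>0.
\end{equation}
The heat kernels $P_t=K_{e^{-t\Delta_N}}$ are Schwartz functions
\cite[Chapter 1]{FoSt}. Let $|\cdot|_N$ and $|\cdot|_G$ be the
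Carnot--Carath\'eodory distances from the identity. Finite propagation speed
\cite{Mel,CM} is the statement that
\begin{equation}\label{eq:fps}
\supp K_{\cos(t\sqrt{\Delta_N})}\subseteq\{|z|_N\le|t|\},\qquad
\supp K_{\cos(t\sqrt{\Delta})}\subseteq\{|\bx|_G\le|t|\}.
\end{equation}

The space $L^1(G)$ is a Banach $*$-algebra, with the isometric involution
$K^*(z,u)=e^{-Qu}\overline{K((z,u)^{-1})}$. Convolution on $G$ is expressed
through convolution on $N$ by
\begin{equation}\label{eq:conv}
(f*K)(\cdot,u)=\int_\RR f(\cdot,v)*
\bigl[e^{-Qv}K(\delta_{e^{-v}}\cdot,u-v)\bigr]\,\dd v .
\end{equation}

The first result that we quote is \cite[Theorem 1.2]{HeSt} together with
\cite[Theorems 3.2 and 3.8]{MOV}, in the formulation of \cite[Theorem 2.3]{MaVa}.

\begin{thm}\label{thm:CZ}
Let $T=\sum_{n\in\ZZ}T_n$ be a bounded operator on $L^2(G)$, where the series
converges strongly and $T_nf=f*K_n$ with $K_n\in L^1(G)$. Suppose that there are
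$B,\varepsilon>0$ and $c>1$ such that, for all $n\in\ZZ$ and $\by\in G$,
\[
\int_G|K_n(\bx)|\,(1+c^n|\bx|_G)^\varepsilon\,\dd\bx\le B,\qquad
\int_G|K_n^*(\bx\by)-K_n^*(\bx)|\,\dd\bx\le B\,c^n|\by|_G .
\]
Then $T$ is of weak type $(1,1)$, bounded on $L^p(G)$ for $1<p\le2$, and bounded
from $H^1(G)$ to $L^1(G)$.
\end{thm}

The second is the gradient bound for the heat kernel $P_t^G=K_{e^{-t\Delta}}$
\cite[Proposition 4.2 and Lemma 5.4]{MOV} (see also
\cite[Lemma 2.2 and Proposition 3.5]{MaVa}), in the form
\begin{equation}\label{eq:grad}
\int_G|P^G_t(\bx\by)-P^G_t(\bx)|\,\dd\bx\lesssim t^{-1/2}|\by|_G,
\qquad t>0,\ \by\in G.
\end{equation}

Finally, the spectral measure of $\Delta$ vanishes on Lebesgue null sets
\cite[Corollary 4.6]{MOV}. We need this only to justify two customary
conventions: the value $F(0)$ is disregarded, and functions in $L^2_s(\RR)$,
$s>1/2$, are taken to be continuous.

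\subsection{A weighted Plancherel estimate}

In this subsection $N$ is as in Theorem \ref{thm:main}. Thus
\[
\lie{n}_1=\lie{v}_0\oplus\lie{v}_1\oplus\dots\oplus\lie{v}_\ell,\qquad
\lie{n}_2=\lie{z}_1\oplus\dots\oplus\lie{z}_\ell,
\]
where $\lie{v}_0$ is the abelian factor and the $\lie{v}_j\oplus\lie{z}_j$ are
the M\'etivier factors. We use exponential coordinates
$z=(z',z'')\in\lie{n}_1\times\lie{n}_2$, and write $z'_j$ and $\mu_j$ for the
components of $z'$ and of $\mu\in\lie{n}_2^*$. Given $\nu\in(d,Q]$, we set
\[
w_\nu(z)=\prod_{j=1}^\ell|z'_j|^{\alpha_j/2},\qquad
\alpha_j=\frac{Q-\nu}{Q-d}\,\dim\lie{z}_j .
\]
Then $0\le\alpha_j<\dim\lie{z}_j$ and $\sum_j\alpha_j=Q-\nu$. If
$0\ne x\in\lie{v}_j$, then $\mu_j\mapsto\mu_j[x,\cdot]$ is injective from
$\lie{z}_j^*$ to $\lie{v}_j^*$. Hence $\alpha_j<\dim\lie{v}_j$, and $w_\nu^{-2}$
is locally integrable on $N$.

The next estimate is of the kind introduced in \cite{He93}, and its proof follows
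ideas from \cite{HeZi} and \cite[Section 3]{Ma12}. Unlike
\cite[Proposition 2.5]{MP}, it concerns only compactly supported multipliers. For
this reason Young's inequality can take the place of the Helffer--Nourrigat
theorem.

\begin{prop}\label{prop:plancherel}
Let $\nu\in(d,Q]$ and $R>0$. If $F$ is a bounded Borel function supported in
$[0,R^2]$, then
\[
\|w_\nu K_{F(\Delta_N)}\|_{L^2(N)}\lesssim R^{\nu/2-1}\|F\|_{L^2(\RR)}.
\]
\end{prop}

\begin{proof}
Since $w_\nu^2$ is homogeneous of degree $Q-\nu$, by \eqref{eq:dil} we may assume
that $R=1$. Write $K=K_{F(\Delta_N)}$, $P=P_1$ and
$\tilde F(\lambda)=e^{3\lambda}F(\lambda)$. Then
\[
K=P*(\tilde F(\Delta_N)P)*P .
\]
Let $W$ be the self-adjoint operator on $L^2(N)$ which, after the Fourier
transform in $z''$, multiplies by $\prod_j|\mu_j|^{-\alpha_j/2}$. Its domain
contains the Schwartz class, because $\alpha_j<\dim\lie{z}_j$. A bounded operator
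that commutes with the translations in $z''$ preserves this domain and commutes
with $W$. As these translations are central, we obtain
\[
WK=P*q*P,\qquad\text{where } q=\tilde F(\Delta_N)WP .
\]

We first show that $\|w_\nu K\|_2\lesssim\|q\|_2$. For $e\in\lie{n}_1$ let $X_e$
and $Y_e$ be the corresponding left- and right-invariant vector fields. They
commute, and $X_e-Y_e$ is the derivative in $z''$ along $[z',e]$. So the Fourier
transform in $z''$ turns $X_e-Y_e$ into multiplication by $i\mu[z',e]$. Let $e$
run through the union of bases of $\lie{v}_1,\dots,\lie{v}_\ell$. For
$e\in\lie{v}_j$ we have $\mu[z',e]=\mu_j[z'_j,e]$, so the M\'etivier condition
and the compactness of spheres give $|\mu_j||z'_j|\lesssim\sum_e|\mu[z',e]|$.
Consequently
\[
w_\nu(z)\lesssim\Bigl(1+\sum_e|\mu[z',e]|^Q\Bigr)\prod_j|\mu_j|^{-\alpha_j/2},
\]
and Plancherel's theorem in $z''$ yields
\[
\|w_\nu K\|_2\lesssim\|WK\|_2+\sum_e\|(X_e-Y_e)^QWK\|_2 .
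\]
Now $Y_e^mX_e^n(P*q*P)=(Y_e^mP)*q*(X_e^nP)$, and the outer factors are
integrable. By Young's inequality the right-hand side above is
$\lesssim\|q\|_2$.

It remains to estimate $\|q\|_2^2=\int|\tilde F|^2\,\dd\sigma$, where $\sigma$ is
the spectral measure of the vector $WP$ with respect to $\Delta_N$. By
\eqref{eq:dil} and the homogeneity of the symbol of $W$,
\[
\int e^{-2t\lambda}\,\dd\sigma(\lambda)=\|WP_{1+t}\|_2^2
=(1+t)^{-\gamma}\|WP\|_2^2,\qquad t\ge0,
\]
where $\gamma=Q/2-\sum_j\alpha_j>\frac12\dim\lie{n}_1\ge1$. By uniqueness of the
Laplace transform,
$\dd\sigma(\lambda)=Ce^{-2\lambda}\lambda^{\gamma-1}\,\dd\lambda$. This density
is bounded, so $\|q\|_2\lesssim\|F\|_2$.
\end{proof}

\subsection{Averages of Bessel functions}

Consider the entire function
\[
\Bes(x)=J_0(\sqrt x)=\sum_{n\ge0}\frac{(-x/4)^n}{(n!)^2}
=\frac1{2\pi}\int_0^{2\pi}e^{i\sqrt x\cos\vartheta}\,\dd\vartheta .
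\]
From the series we see that
\begin{equation}\label{eq:ode}
4x\Bes''(x)+4\Bes'(x)+\Bes(x)=0,\qquad\Bes(0)=1 .
\end{equation}
Let $\mathcal{A}$ be the space of all $h\in C_c^\infty(\RR)$ that vanish on
$[2,\infty)$; they need not vanish near $0$. For $h\in\mathcal{A}$ and
$\lambda\ge0$ we define
\[
\Av h(\lambda)=\int_0^\infty h(x)\,\Bes(x\lambda)\,\dd x .
\]
The property of $\Delta_N$ that we shall lift to $G$, for a given $a\ge0$, is
\begin{equation}\tag{B$_a$}
\|K_{\Av h(\Delta_N)}\|_{L^1(N)}\lesssim\|h\|_{L^2_a(\RR)}
\qquad\text{for all }h\in\mathcal{A}.
\end{equation}

\begin{lm}\label{lm:plane}
Let $N$ be any stratified group. For $h\in\mathcal{A}$, define
$\phi\in C_c^\infty(\RR^2)$ by $\phi(y)=h(|y|^2)/\pi$. Then, for all $a\ge0$,
\[
\Av h(|\xi|^2)=\hat\phi(\xi),\qquad
\|\phi\|_{L^2_a(\RR^2)}\lesssim\|h\|_{L^2_a(\RR)},\qquad
\supp K_{\Av h(\Delta_N)}\subseteq\{|z|_N\le\sqrt2\}.
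\]
\end{lm}

\begin{proof}
The identity is obtained by integrating in polar coordinates. Next, fix
$\eta\in C_c^\infty(\RR^2)$ with $\eta(y)=1$ for $|y|\le\sqrt2$. The map
$h\mapsto\eta\,h(|\cdot|^2)$ is bounded from $L^2_a(\RR)$ to $L^2_a(\RR^2)$ for
integer $a\ge0$, by the chain rule and the formula
$\int_{\RR^2}f(|y|^2)\,\dd y=\pi\int_0^\infty f(x)\,\dd x$. By interpolation it
is bounded for all $a\ge0$. Finally, the identity with $\xi=(\sqrt\lambda,0)$
gives $\Av h(\Delta_N)=\int\phi(y)\cos(y_1\sqrt{\Delta_N})\,\dd y$, so the last
assertion follows from \eqref{eq:fps}.
\end{proof}

\begin{prop}\label{prop:B}
If $N$ is as in Theorem \ref{thm:main}, then \condB{} holds for all $a>d/2-1$.
\end{prop}

\begin{proof}
Choose $\nu\in(d,Q]$ with $\nu/2-1<a$, and let $H=\Av h$. Split $[0,\infty)$ into
$E_0=[0,1)$ and $E_k=[4^{k-1},4^k)$, $k\ge1$. Since $H$ decays rapidly,
Proposition \ref{prop:plancherel} with the weight $w_Q=1$ shows that the kernels
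of the operators $(H\ind_{E_k})(\Delta_N)$ add up to $K_{H(\Delta_N)}$ in
$L^2(N)$. The latter kernel is supported in a fixed ball, on which $w_\nu^{-2}$
is integrable. Hence, by the Cauchy--Schwarz inequality, Proposition
\ref{prop:plancherel} and Lemma \ref{lm:plane},
\begin{align*}
\|K_{H(\Delta_N)}\|_1\lesssim\|w_\nu K_{H(\Delta_N)}\|_2
&\lesssim\sum_{k\ge0}2^{k(\nu/2-1)}\|H\|_{L^2(E_k)}\\
&\lesssim\Bigl(\int_0^\infty(1+\lambda)^a|H(\lambda)|^2\,\dd\lambda\Bigr)^{1/2}
\simeq\|\phi\|_{L^2_a}\lesssim\|h\|_{L^2_a}.\qedhere
\end{align*}
\end{proof}

\section{The wave propagator on the semidirect product}\label{s:wave}

In this section $N$ is any stratified group, and we identify $L^2(G)$ with
$L^2(\RR;L^2(N))$. For $\Lambda>0$, let $\mathcal{H}_\Lambda\subseteq L^2(N)$ be
the range of $\ind_{[0,\Lambda]}(\Delta_N)$. On this space $\Delta_N$ is a
bounded operator. The following is an operator-valued version of the formula in
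\cite{ABO}.

\begin{lm}\label{lm:wave}
Let $f\in\mathcal{H}_\Lambda$ and $\varphi\in C_c^\infty(\RR)$. Then, for $t>0$,
\[
\frac{\sin(t\sqrt\Delta)}{\sqrt\Delta}(f\otimes\varphi)(\cdot,u)
=\frac12\int_{u-t}^{u+t}\varphi(v)\,\Bes(\theta\Delta_N)f\,\dd v,
\]
where
\[
\theta=(e^{u+t}-e^v)(e^v-e^{u-t})=2e^{u+v}\bigl(\cosh t-\cosh(u-v)\bigr).
\]
\end{lm}

\begin{proof}
Call the right-hand side $U(t,u)$. It is a smooth $\mathcal{H}_\Lambda$-valued
function on $\RR^2$, with compact support in $u$, locally uniformly in $t$. Let
$\partial_\pm=\partial_t\pm\partial_u$. Then
\[
\partial_+\theta=2e^{u+t}(e^v-e^{u-t}),\qquad
\partial_-\theta=2e^{u-t}(e^{u+t}-e^v),
\]
so $\partial_+\theta\,\partial_-\theta=4e^{2u}\theta$ and
$\partial_-\partial_+\theta=4e^{2u}$. By \eqref{eq:ode},
\[
\partial_-\partial_+[\Bes(\theta\lambda)]
=4e^{2u}\lambda\,\bigl[\theta\lambda\,\Bes''(\theta\lambda)
+\Bes'(\theta\lambda)\bigr]=-e^{2u}\lambda\,\Bes(\theta\lambda).
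\]
Since $\partial_+(u-t)=0$, and $\theta=0$ at $v=u+t$,
\[
\partial_+U=\varphi(u+t)f
+\frac12\int_{u-t}^{u+t}\varphi(v)\,\partial_+[\Bes(\theta\Delta_N)]f\,\dd v .
\]
When we apply $\partial_-$, only the derivative of the integrand contributes,
because $\partial_-(u+t)=0$, and $\partial_+\theta=0$ at $v=u-t$. Therefore
\[
\partial_t^2U=\partial_u^2U-e^{2u}\Delta_NU,\qquad
U(0,\cdot)=0,\qquad\partial_tU(0,\cdot)=f\otimes\varphi .
\]
In particular, $U(t,\cdot)$ and the distribution $\Delta U(t,\cdot)$ are both in
$L^2(G)$. By essential self-adjointness, $U(t,\cdot)$ is in the domain of
$\Delta$. So $t\mapsto U(t,\cdot)$ is a smooth $L^2(G)$-valued solution of
$U''=-\Delta U$. After an application of $\ind_{[0,n]}(\Delta)$ this becomes an
ordinary differential equation with a bounded coefficient. Solving it and letting
$n\to\infty$ gives the assertion.
\end{proof}

We can now lift \condB{} to the operators $S_g$ of \eqref{eq:Sg}.

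\begin{prop}\label{prop:piece}
Assume \condB{} for some $a\ge0$. Let $\rho>0$ and $x(t)=(\cosh t-1)/\rho$, and
define $r>0$ by $x(r)=2$. Let $h$ be smooth and supported in $[1/2,2]$, and set
$g(t)=h(x(t))\,x'(t)$ for $t>0$. Then $\supp K_{S_g}\subseteq\{|\bx|_G\le r\}$
and
\[
\|K_{S_g}\|_{L^1(G)}\lesssim r\,\|h\|_{L^2_a(\RR)} .
\]
\end{prop}

\begin{proof}
The support property follows from \eqref{eq:fps}, as $g(t)=0$ for $t\ge r$ and
$\sin(t\lambda)/\lambda=\int_0^t\cos(\tau\lambda)\,\dd\tau$. For $f$ and
$\varphi$ as in Lemma \ref{lm:wave}, that lemma and Fubini's theorem give
\begin{equation}\label{eq:slices}
S_g(f\otimes\varphi)(\cdot,u)
=\int_\RR\varphi(v)\,M_{u-v}(e^{2v}\Delta_N)f\,\dd v,
\end{equation}
where
\[
M_u(\lambda)=\frac12\int_{|u|}^\infty g(t)\,
\Bes\bigl(2e^u(\cosh t-\cosh u)\lambda\bigr)\,\dd t .
\]
Taking $x(t)-x(u)$ as the variable of integration, we find
\[
M_u(\lambda)=\tfrac12\,\Av h_u(2\rho e^u\lambda),\qquad
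h_u=h(\cdot+x(u))\in\mathcal{A}.
\]
Define $K(z,u)=K_{M_u(\Delta_N)}(z)$. By \eqref{eq:dil} and \condB,
\[
\|K(\cdot,u)\|_{L^1(N)}\lesssim\|h_u\|_{L^2_a}=\|h\|_{L^2_a},
\]
and for the same reasons $u\mapsto K(\cdot,u)$ is continuous with values in
$L^1(N)$. Moreover $M_u=0$ for $|u|\ge r$. Thus
$\|K\|_{L^1(G)}\lesssim r\|h\|_{L^2_a}$.

By \eqref{eq:dil} and \eqref{eq:conv}, the right-hand side of \eqref{eq:slices}
equals $((f\otimes\varphi)*K)(\cdot,u)$. As $\Lambda$ is arbitrary, the functions
$f\otimes\varphi$ span a dense subspace of $L^2(G)$. Hence $K_{S_g}=K$.
\end{proof}

\section{The multiplier theorem}\label{s:multipliers}

We first add up the pieces estimated in Proposition \ref{prop:piece}. The group
$N$ is still arbitrary.

\begin{prop}\label{prop:L1}
Assume \condB{} for some $a\ge0$, and let $\varepsilon\ge0$. Let
$F\in L^2_s(\RR)$ be even and supported in $[-2,2]$. Then
\[
\int_G|K_{F(\sqrt\Delta/R)}(\bx)|\,(1+R|\bx|_G)^\varepsilon\,\dd\bx
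\lesssim\|F\|_{L^2_s(\RR)}
\]
in each of the following cases:
\begin{itemize}
\item $0<R\le1$ and $s>3/2+\varepsilon$;
\item $R\ge1$ and $s>a+3/2+\varepsilon$.
\end{itemize}
\end{prop}

\begin{proof}
Fix an integer $n>a$. Let $f=-(\hat F)'/\pi$, which is a smooth function, and let
$A=\sum_{m=0}^n|f^{(m)}|$. Since $f^{(m)}$ is a multiple of the Fourier transform
of $\lambda^{m+1}F(\lambda)$, and $\supp F\subseteq[-2,2]$,
\begin{equation}\label{eq:A}
\int_0^\infty(1+\tau)^{2s}A(\tau)^2\,\dd\tau\lesssim\|F\|_{L^2_s}^2 .
\end{equation}
As $s>3/2$, it follows that $\int_0^\infty\tau|f(\tau)|\,\dd\tau<\infty$. Fourier
inversion and integration by parts give
$F(\lambda)=\int_0^\infty f(\tau)\lambda^{-1}\sin(\tau\lambda)\,\dd\tau$.
Therefore
\[
F(\sqrt\Delta/R)=S_g=\sum_{k\in\ZZ}S_{g_k},
\]
with convergence in the operator norm on $L^2(G)$, where
\[
g(t)=R^2f(Rt),\qquad g_k(t)=\psi(x_k(t))\,g(t),\qquad x_k(t)=2^{-k}(\cosh t-1).
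\]

Let $I_k=\{t>0:1/2\le x_k(t)\le2\}$ and $r_k=\max I_k$. Each $t>0$ lies in at
most three of these intervals. Under the change of variables $x=x_k(t)$,
\[
\frac{\dd x}{x}=\frac{\dd t}{\omega(t)},\qquad x\partial_x=\omega(t)\partial_t,
\qquad\text{where }\omega(t)=\tanh(t/2)\simeq\min\{t,1\}.
\]
Since $(\cosh t-1)/t^2$ is increasing, $I_k\subseteq[r_k/2,r_k]$. Also,
$\int_{I_k}\dd t/\omega(t)=\log4$. Thus
\begin{equation}\label{eq:Ik}
t\simeq r_k\quad\text{and}\quad\omega(t)\simeq\omega(r_k)\simeq|I_k|
\qquad\text{for }t\in I_k .
\end{equation}

We have $g_k(t)=h_k(x_k(t))\,x_k'(t)$, where
$h_k(x)=x^{-1}\psi(x)\,\omega(t)g(t)$ for $x=x_k(t)$. All the derivatives of
$\omega$ are bounded, so for $m=0,\dots,n$
\[
|(\omega\partial_t)^m(\omega g)|
\lesssim\omega\sum_{l=0}^m\omega^l|g^{(l)}|
\le R^2\omega\,(1+R\omega)^mA(R\,\cdot).
\]
We square this, integrate over $I_k$ against $\dd t/\omega$ and use
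\eqref{eq:Ik}. The result is
\[
\|h_k\|_{L^2_m}^2\lesssim
R^2\,(1+R\omega(r_k))^{2m}\,|RI_k|\int_{RI_k}A(\tau)^2\,\dd\tau .
\]
The same bound holds for $m=a$, because
$\|h_k\|_{L^2_a}\le\|h_k\|_{L^2}^{1-a/n}\|h_k\|_{L^2_n}^{a/n}$. By Proposition
\ref{prop:piece} with $\rho=2^k$, and \eqref{eq:Ik} again,
\begin{multline*}
\int_G|K_{S_{g_k}}(\bx)|\,(1+R|\bx|_G)^\varepsilon\,\dd\bx
\lesssim r_k\,(1+Rr_k)^\varepsilon\,\|h_k\|_{L^2_a}\\
\lesssim\Bigl(\int_{RI_k}
\frac{\tau^2\,(1+\min\{\tau,R\})^{2a}}{(1+\tau)^{2s-2\varepsilon}}
\,\dd\tau\Bigr)^{1/2}
\Bigl(\int_{RI_k}(1+\tau)^{2s}A(\tau)^2\,\dd\tau\Bigr)^{1/2}.
\end{multline*}
By the Cauchy--Schwarz inequality and \eqref{eq:A}, the sum over $k\in\ZZ$ is at
most a multiple of
\[
\Bigl(\int_0^\infty
\frac{\tau^2\,(1+\min\{\tau,R\})^{2a}}{(1+\tau)^{2s-2\varepsilon}}
\,\dd\tau\Bigr)^{1/2}\|F\|_{L^2_s}.
\]
This integral is bounded uniformly in $R$: use $\min\{\tau,R\}\le1$ in the first
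case, and $\min\{\tau,R\}\le\tau$ in the second.
\end{proof}

The remaining step is the standard one from \cite{HeSt,MOV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:B}, we can choose $a\ge0$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:choice}
\text{\condB{} holds},\qquad s_0>3/2+\varepsilon,\qquad
s_\infty>a+3/2+\varepsilon .
\end{equation}
For $n\in\ZZ$ put
\[
F_n(\lambda)=F(2^n\lambda^2)\,\psi(\lambda^2),\qquad
\tilde F_n(\lambda)=e^{\lambda^2}F_n(\lambda).
\]
These functions are even and supported where $1/2\le\lambda^2\le2$. They are
uniformly bounded in $L^2_{s_0}$ for $n\le0$, and in $L^2_{s_\infty}$ for $n>0$.
Moreover $F(\Delta)=\sum_nF_n(2^{-n/2}\sqrt\Delta)$ in the strong sense.

Let $K_n$ and $\tilde K_n$ be the kernels of $F_n(2^{-n/2}\sqrt\Delta)$ and
$\tilde F_n(2^{-n/2}\sqrt\Delta)$. Proposition \ref{prop:L1} with $R=2^{n/2}$
gives
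\[
\int_G|K_n(\bx)|\,(1+2^{n/2}|\bx|_G)^\varepsilon\,\dd\bx\lesssim1,\qquad
\|\tilde K_n\|_{L^1(G)}\lesssim1 .
\]
Furthermore $K_n=P^G_{2^{-n}}*\tilde K_n$, so that
$K_n^*=\tilde K_n^**P^G_{2^{-n}}$. By \eqref{eq:grad},
\[
\|K_n^*(\cdot\,\by)-K_n^*\|_1
\le\|\tilde K_n\|_1\,\|P^G_{2^{-n}}(\cdot\,\by)-P^G_{2^{-n}}\|_1
\lesssim2^{n/2}|\by|_G .
\]
So Theorem \ref{thm:CZ} applies with $c=\sqrt2$. It yields the weak type $(1,1)$,
the $H^1\to L^1$ bound, and the $L^p$ bounds for $1<p\le2$. The same is true of
$F(\Delta)^*=\overline F(\Delta)$, and the other assertions follow by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The structure of $N$ entered the preceding proof only through \eqref{eq:choice}.
So it is enough to derive \condB{} from \eqref{eq:hyp} for every $a>\varsigma-1$.
Choose $s\in(\varsigma,a+1)$, and then $p\in(1,2]$ such that
$\beta=Q(1-1/p)<a+1-s$.

Let $h$ and $\phi$ be as in Lemma \ref{lm:plane}, and put $H=\Av h$ and
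$H_k=H(2^k\cdot)\psi$. Then $H_k(|\xi|^2)=\hat\phi(2^{k/2}\xi)\,\psi(|\xi|^2)$.
As $\phi$ is supported in a fixed disc, each derivative of $\hat\phi$ has norm
$\lesssim\|\phi\|_{L^2_a}\lesssim\|h\|_{L^2_a}$, both in $L^\infty(\RR^2)$ and in
$L^2(\RR^2,(1+|\xi|^2)^a\,\dd\xi)$. We use the first bound for $k\le0$ and the
second for $k>0$, and obtain
\[
\|H_k\|_{L^2_m}\lesssim2^{\max\{k,0\}(m-1-a)/2}\,\|h\|_{L^2_a}
\]
for all integers $m\ge0$. By interpolation this also holds for $m=s$.

Now $K_{H_k(\Delta_N)}=\tilde H_k(\Delta_N)P_1$, where
$\tilde H_k(\lambda)=e^\lambda H_k(\lambda)$. So \eqref{eq:dil} and
\eqref{eq:hyp} give
\[
\|K_{H_k(2^{-k}\Delta_N)}\|_p=2^{k\beta/2}\|K_{H_k(\Delta_N)}\|_p
\lesssim2^{k\beta/2}\|H_k\|_{L^2_s}.
\]
Since $0<\beta<a+1-s$, these bounds can be summed over $k\in\ZZ$. As $\Delta_N$
is injective, $H(\Delta_N)=\sum_kH_k(2^{-k}\Delta_N)$ strongly, and we conclude
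that $\|K_{H(\Delta_N)}\|_p\lesssim\|h\|_{L^2_a}$. By Lemma \ref{lm:plane} this
kernel is supported in a fixed ball, so \condB{} follows from H\"older's
inequality.
\end{proof}

\end{document}
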